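# Strict growth and closed shells for the finite-rank Lieb–Thirring constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Gontier and Lewin proved that the best constant $L^{(N)}_{\kappa,d}$ in the Lieb–Thirring inequality for $N$ eigenvalues increases strictly along a subsequence of $N$. They asked whether the subsequence is necessary. We show that the constant increases at every step if $\kappa\ge2$, and also if $d=1$ and $\kappa>3/2$. For $\kappa>2$ we give a polynomial lower bound on each step. The threshold $2$ is sharp: for every $0<\kappa<2$, the sequence has long plateaus in high dimensions.

## 1. Introduction and results

Let $d\ge1$ and $\kappa>0$, with $\kappa>1/2$ if $d=1$, and put $s=\kappa+d/2$. For $0\le V\in L^s(\mathbb R^d)$, let $-E_1\le -E_2\le\cdots$ be the negative eigenvalues of $H=-\Delta-V$, counted with multiplicity. Set $E_j=0$ if there are fewer than $j$ of them. The constants
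$$
L^{(N)}_{\kappa,d}=\sup_{V\ne0}\frac{\sum_{j=1}^N E_j^\kappa}{\int V^s}
$$
are non-decreasing in $N$ and converge to the Lieb–Thirring constant $L_{\kappa,d}$.

**Previous results.**

* The main theorem of Frank, Gontier and Lewin [FGL1, Theorem 1] assumes $\kappa\ge1$ and $\kappa>2-d/2$. It states that $L^{(N-1)}_{\kappa,d}<L^{(N)}_{\kappa,d}$ for infinitely many $N$, including $N=2$. The authors leave open whether this holds for all $N$.
* The strongest later result known to me is by the same authors [FGL2]: $L^{(2N)}_{\kappa,d}>L^{(N)}_{\kappa,d}$ for all $N$ when $\kappa>\max(0,2-d/2)$. It identifies no single strict step beyond the first and gives no rate in $N$. A fractional analogue is in [CY].
* For $d=1$ the sequence is constant at $\kappa=3/2$ [LT]. Recent preprints show that it is also constant for $\kappa=1$ [RS] and for all $1/2<\kappa<3/2$ [OAI]. These preprints are not used below.

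**New results.** The first theorem removes the subsequence.

**Theorem 1.** *Assume that $d\ge1$ and $\kappa\ge2$, or that $d=1$ and $\kappa>3/2$. Then every optimiser for $L^{(N)}_{\kappa,d}$ has at least $N+1$ negative eigenvalues, and*
$$
L^{(N+1)}_{\kappa,d}>L^{(N)}_{\kappa,d}\qquad\text{for all }N\ge1 .
$$
*If $\kappa>2$, there is $c_\kappa>0$, independent of $d$ and $N$, such that*
$$
L^{(N+1)}_{\kappa,d}\ge(1+c_\kappa N^{-5})\,L^{(N)}_{\kappa,d}.
$$

In dimension one this covers the whole range of [FGL1], and it fails at $\kappa=3/2$.

The second theorem shows that the subsequence cannot be removed in general. Let
$$
D_k=\binom{d+k}{k}+\binom{d+k-1}{k-1}
$$
be the dimension of the space of polynomials of degree at most $k$ on $\mathbb S^d$. Thus $D_1=d+2$, and $D_k\sim d^k/k!$ as $d\to\infty$.

**Theorem 2.** *Fix $0<\kappa<2$ and an integer $k\ge1$. There are $\varepsilon>0$ and $d_0$ with the following property. If $d\ge d_0$ and $D_k\le N\le(1+\varepsilon)D_k$, then every optimiser for $L^{(N)}_{\kappa,d}$ has at most $D_k$ negative eigenvalues. Consequently*
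$$
L^{(N)}_{\kappa,d}=L^{(D_k)}_{\kappa,d}\qquad\text{for } D_k\le N\le(1+\varepsilon)D_k .
$$
*Moreover, $L^{(D_k)}_{\kappa,d}\sim e^{-2k}D_k\,L^{(1)}_{\kappa,d}$ as $d\to\infty$.*

**Corollary.** *The sequence $N\mapsto L^{(N)}_{\kappa,d}$ is strictly increasing in every dimension $d\ge2$ if and only if $\kappa\ge2$.*

The constants $\varepsilon$ and $d_0$ are not explicit. We do not decide what happens for $\kappa<2$ in a given low dimension $d\ge2$.

## 2. Results used

**(A) Optimisers** [FGL2, Corollary 2 and Theorem 3]. The constant $L=L^{(N)}_{\kappa,d}$ is attained. Every optimiser $V$ is smooth, decays exponentially and satisfies
$$
sL\,V^{s-1}=\kappa\sum_{j=1}^nE_j^{\kappa-1}u_j^2 .\tag{1}
$$
Here $n=\#\{j\le N:E_j>0\}$ and the $u_j$ are real orthonormal eigenfunctions. They are smooth and decay exponentially, and we take $u_1>0$.

By the min-max principle, $E_j((V-t)_+)\ge(E_j(V)-t)_+$. Hence an optimiser also satisfies
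$$
F(t):=L\int(V-t)_+^s-\sum_{j=1}^n(E_j-t)_+^\kappa\ \ge0\quad(t\ge0),\qquad F(0)=0.\tag{2}
$$

**(B) One dimension.** For $\kappa\ge3/2$ we have $L_{\kappa,1}=\frac{\Gamma(\kappa+1)}{2\sqrt\pi\,\Gamma(\kappa+3/2)}$ [LT, AL]. For smooth, exponentially decaying $V\ge0$, the sum over all negative eigenvalues satisfies $\sum_jE_j^{1/2}\ge\frac14\int V$ [GGM, Sch].

**(C) Stability of the Sobolev inequality** [DEFFL]. Let $d\ge3$, let $2^*=2d/(d-2)$, and let $S=\frac14d(d-2)|\mathbb S^d|^{2/d}$ be the sharp Sobolev constant. There is an absolute constant $c_0>0$ such that
$$
\|\nabla f\|_2^2-S\|f\|_{2^*}^2\ge\frac{c_0}{d}\inf_g\|\nabla(f-g)\|_2^2\qquad(f\in\dot H^1(\mathbb R^d)).
$$
The infimum is over the functions $g=c\,(b^2+|x-x_0|^2)^{1-d/2}$.

We call $B=d(d-2)b^2(b^2+|x-x_0|^2)^{-2}$ the *Sobolev potential* of $g$. It satisfies $-\Delta g=Bg$ and $\int B^{d/2}=S^{d/2}$. Stirling's formula gives
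$$
S=\tfrac12\pi e\,d\,\big(1+O(1/d)\big).\tag{3}
$$

## 3. Proof of Theorem 1

Let $V$ be an optimiser for $L=L^{(N)}_{\kappa,d}$. If $E_{N+1}>0$, then using $V$ as a trial potential gives $L^{(N+1)}_{\kappa,d}>L$. So we must bound $E_{N+1}$ from below.

### 3.1. The case $d=1$, $3/2<\kappa<2$

We use the integration of Aizenman and Lieb [AL], but to lower the exponent instead of raising it. This is possible because $F(0)=F'(0)=0$.

For $q>1$ and $y,t>0$, put
$$
R_q(y,t)=(y-t)_+^q-y^q+qy^{q-1}t=q(q-1)\int_0^{\min(t,y)}(t-r)(y-r)^{q-2}\,dr .
$$
For $1<\alpha<2$, Tonelli's theorem gives
$$
\int_0^\infty R_q(y,t)\,\frac{dt}{t^{1+\alpha}}=\frac{\Gamma(2-\alpha)}{\alpha(\alpha-1)}\,\frac{\Gamma(q+1)}{\Gamma(q+1-\alpha)}\,y^{q-\alpha}.
$$
Integrating (1) gives $sL\int V^{s-1}=\kappa\sum_{j\le n}E_j^{\kappa-1}$. Together with $F(0)=0$, this yields
$$
F(t)=L\int R_s(V(x),t)\,dx-\sum_{j\le n}R_\kappa(E_j,t).
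$$

We have $F\ge0$, and $F>0$ on the non-empty interval $(E_1,\max V)$. Integrate against $t^{-1-\alpha}$ with $\alpha=\kappa-\frac12$, so that $s-\alpha=1$ and $\kappa-\alpha=\frac12$. The result is
$$
L\,\Gamma(\kappa+\tfrac32)\int V>\frac{\Gamma(\kappa+1)}{\Gamma(3/2)}\sum_{j\le n}E_j^{1/2}.
$$
Since $L\le L_{\kappa,1}$, the first part of (B) gives $\sum_{j\le N}E_j^{1/2}<\frac14\int V$. The second part of (B) then forces $E_{N+1}>0$.

### 3.2. The case $\kappa\ge2$

Put $T_j=\|\nabla u_j\|_2^2$. Multiply (1) by $V$ and integrate, using $\int Vu_j^2=T_j+E_j$ and $F(0)=0$. This gives
$$
\kappa\sum_{j\le n}E_j^{\kappa-1}T_j=\frac d2\sum_{j\le n}E_j^\kappa.\tag{4}
$$
Define
$$
\Phi(t)=\frac4d\sum_{j\le n}(E_j-t)_+T_j-\sum_{j\le n}(E_j-t)_+^2 .
$$

We recall the sum rule of Harrell and Stubbe [HS, St]. Let $\nu_j$ be the sum over $l=1,\dots,d$ of the spectral measures of $H$ in the vectors $x_lu_j$. Since $(H+E_j)x_lu_j=-2\partial_lu_j$,
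$$
\int(\lambda+E_j)\,d\nu_j(\lambda)=d,\qquad\int(\lambda+E_j)^2\,d\nu_j(\lambda)=4T_j .
$$
Hence $d\cdot\Phi(t)=\sum_{j\le n}(E_j-t)_+\int(\lambda+E_j)(\lambda+t)\,d\nu_j(\lambda)$.

Let $t\ge E_{N+1}$. The part $\lambda<-t$ of this expression equals
$$
\sum_{i,j:\ E_i,E_j>t}(E_j-t)(E_i-t)(E_i-E_j)\sum_l\langle u_i,x_lu_j\rangle^2,
$$
which vanishes by antisymmetry. Therefore
$$
\Phi(t)=\frac1d\sum_{j\le n}(E_j-t)_+\int_{[-t,\infty)}(\lambda+E_j)(\lambda+t)\,d\nu_j(\lambda)\ge0\qquad(t\ge E_{N+1}).\tag{5}
$$

**Let $\kappa=2$.** Then (4) says that $\Phi(0)=0$. Suppose that $E_{N+1}=0$. By (5), $\nu_j((0,\infty))=0$ for all $j\le n$. Thus
$$
H(x_1u_j)=-E_jx_1u_j-2\partial_1u_j
$$
lies in the span of $u_1,\dots,u_n$. It follows that
$$
\partial_1\sum_{j\le n} u_j^2\le(C-E_nx_1)\sum_{j\le n}u_j^2\qquad\text{for }x_1\ge0 .
$$
So $u_1$ has Gaussian decay along the positive $x_1$-axis. But the identity $u_1=(-\Delta+E_1)^{-1}(Vu_1)$ gives $u_1(x)\ge ce^{-C|x|}$ for large $|x|$. This is a contradiction.

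**Let $\kappa>2$.** Rescale so that $E_1=1$, and put $t_0=E_{N+1}$. By (4),
$$
\int_0^\infty\Phi(t)\,t^{\kappa-3}dt=\frac{\frac4d\sum_{j\le n} E_j^{\kappa-1}T_j-\frac2\kappa\sum_{j\le n} E_j^\kappa}{(\kappa-1)(\kappa-2)}=0.\tag{6}
$$

Suppose first that $t_0\le\frac12$. The intervals $I_j=[E_{j+1},E_j]\cap[\frac12,1]$ with $j\le n$ cover $[\frac12,1]$. On $I_j$ we have $\Phi\ge0$ and $\Phi''=-2j$, so $\int_{I_j}\Phi\ge j|I_j|^3/6$. By Hölder's inequality,
$$
\sum_{j\le n} j|I_j|^3\ge\Big(\sum_{j\le n}|I_j|\Big)^3\Big(\sum_{j\le N}j^{-1/2}\Big)^{-2}\ge\frac1{32N}.
$$
Also $\Phi'\le2N$ almost everywhere and $\Phi(t_0)\ge0$, so $\Phi\ge-2Nt_0$ on $[0,t_0]$. Now (5) and (6) give $t_0^{\kappa-1}\ge c_\kappa N^{-2}$.

The same bound is trivial if $t_0>\frac12$. In both cases $t_0^\kappa\ge c_\kappa N^{-4}$, after changing $c_\kappa$. Since $\sum_{j\le N}E_j^\kappa\le N$, we obtain $L^{(N+1)}_{\kappa,d}/L\ge1+t_0^\kappa/N\ge 1+c_\kappa N^{-5}$. ∎

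## 4. The kinetic cost of orthogonality in high dimension

This section contains the main tool for Theorem 2. Suppose that the square root of the mean density of about $d^k$ orthonormal functions is nearly optimal in the relevant interpolation inequality. We show that their mean kinetic energy then exceeds that of this square root by a factor of at least $1+(4k-o(1))/d$.

We first prove a logarithmic version, by applying the semigroup method of Bakry and Émery [BE] to a matrix entropy.

**Lemma 3.** *Let $d\ge3$ and $0\le f\in C_c^\infty(\mathbb R^d)$, with $m=\int f^2\le1$. Let $\omega:\mathbb R^d\to\mathbb R^M$ be smooth, with $|\omega|=1$ and $\int f^2\omega\omega^{\mathsf T}\le M^{-1}I$. For $\tau>0$ put*
$$
\delta_\tau(f)=2\tau\int|\nabla f|^2-\int f^2\log f^2-\Big(d+\frac d2\log(2\pi\tau)\Big)m .
$$
*Let $\gamma_d=\log(d\log d)+4$. There is an absolute constant $C$ such that, for every $\eta>0$,*
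$$
m\log M\le(1+\eta)\gamma_d\,\tau\int f^2|\nabla\omega|^2+(1+\eta^{-1})\,\delta_\tau(f)+Cm .
$$

**Proof.** We may assume $m>0$ and, by scaling, $\tau=1$. Let $\mu$ be the standard Gaussian measure and let
$$
P_th(x)=\int h\big(e^{-t}x+\sqrt{1-e^{-2t}}\,z\big)\,d\mu(z).
$$
Define $\rho$ by $\rho\,d\mu=f^2dx$. Put $\rho_t=P_t\rho$ and $\mathcal I(\rho)=\int|\nabla\rho|^2\rho^{-1}d\mu$. Expand $\mathcal I(\rho)=4\int|\nabla f+xf/2|^2dx$ and use de Bruijn's identity $\int\rho\log(\rho/m)\,d\mu=\int_0^\infty\mathcal I(\rho_t)\,dt$. This gives
$$
\int_0^\infty\big(e^{-2t}\mathcal I(\rho)-\mathcal I(\rho_t)\big)\,dt=\delta_1(f)+m\log m.\tag{7}
$$

*The entropy identity.* To avoid singular matrices, replace $\omega$ by the $M\times(M+1)$ matrix $(\sqrt{1-\epsilon}\,\omega,\sqrt{\epsilon/M}\,I)$, which we still call $\omega$. We let $\epsilon\to0$ at the end. This matrix has Hilbert–Schmidt norm $1$, and $|\nabla\omega|$ has not increased. We still have $\Gamma:=\int f^2\omega\omega^{\mathsf T}\le M^{-1}I$, and now $\omega\omega^{\mathsf T}\ge\epsilon M^{-1}I$.

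Put
$$
G_t=P_t(\rho\,\omega\omega^{\mathsf T}),\qquad\psi(A)=\operatorname{tr}(A\log A)-\operatorname{tr}A\,\log\operatorname{tr}A .
$$
The function $\psi$ is homogeneous of degree one. The matrices $G_t/\rho_t$ stay in a compact set of positive definite matrices, and $|\nabla G_t|^2/\rho_t$ is bounded by the Cauchy–Schwarz inequality. We may therefore differentiate $\int\psi(G_t)\,d\mu$ in $t$ and integrate by parts:
$$
\int\psi(G_0)\,d\mu-\psi(\Gamma)=\int_0^\infty\!\!\int\sum_{l=1}^d\psi''(G_t)[\partial_lG_t,\partial_lG_t]\,d\mu\,dt.\tag{8}
$$
The first term on the left tends to $0$ with $\epsilon$. Since $\Gamma\le M^{-1}I$ and $\operatorname{tr}\Gamma=m$, we have $-\psi(\Gamma)\ge m\log(mM)$.

*The Hessian.* Fix $t>0$, $x$ and $l$. Choose an orthonormal basis of $\mathbb R^M$ in which $G_t(x)=\operatorname{diag}(g_i)$. By homogeneity, we may replace $\partial_lG_t$ in the Hessian by the traceless matrix
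$$
K=\partial_lG_t-(\partial_l\log\rho_t)\,G_t .
$$
The standard formula for the Hessian of $\operatorname{tr}(A\log A)$ gives
$$
\psi''(G_t)[K,K]=\sum_{i,j}w_{ij}K_{ij}^2,\qquad w_{ij}=\frac{\log g_i-\log g_j}{g_i-g_j},
$$
where $w_{ij}=1/g_i$ if $g_i=g_j$. Let $r_{ij}=\max(g_i/g_j,\,g_j/g_i)$. Then
$$
w_{ij}\le\frac{2+\log r_{ij}}{g_i+g_j},\qquad w_{ij}\le\frac12\Big(\frac1{g_i}+\frac1{g_j}\Big),\qquad w_{ij}\le\frac{\log r_{ij}}{r_{ij}-1}\Big(\frac1{g_i}+\frac1{g_j}\Big).\tag{9}
$$
These follow from $w_{ij}\min(g_i,g_j)=\frac{\log r_{ij}}{r_{ij}-1}$ and from $\log r\le\frac12(r-r^{-1})\le r-1$ for $r\ge1$.

*Two formulas for $K$.* For a function $h(y)$ write $\langle h\rangle=P_t(\rho h)(x)$. The commutation rule $\partial_lP_t=e^{-t}P_t\partial_l$ gives
$$
K=e^{-t}(K'+K''),\qquad K'=\langle\partial_l(\omega\omega^{\mathsf T})\rangle,\qquad K''=\langle\xi\,\omega\omega^{\mathsf T}\rangle,
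$$
where $\xi(y)=\partial_l\log\rho(y)-e^t\partial_l\log\rho_t(x)$. Differentiating the kernel of $P_t$ instead gives
$$
K=\langle(\zeta-\bar\zeta)\,\omega\omega^{\mathsf T}\rangle,\qquad\zeta(y)=\frac{e^{-t}y_l-x_l}{1-e^{-2t}},\qquad\bar\zeta=\frac{\langle\zeta\rangle}{\langle1\rangle}.
$$

The rows of $\omega$ satisfy $\langle\omega_i\cdot\omega_j\rangle=g_j\delta_{ij}$. By Bessel's inequality, every matrix-valued $v$ of the same shape satisfies
$$
\sum_{i,j}\frac{\langle v_i\cdot\omega_j\rangle^2}{g_j}\le\langle|v|^2\rangle .
$$
Apply this to $v=\partial_l\omega$, to $v=\xi\omega$ and to $v=(\zeta-\bar\zeta)\omega$. In the first case use also $\frac{(a+b)^2}{g_i+g_j}\le\frac{a^2}{g_j}+\frac{b^2}{g_i}$. We obtain
$$
\sum_{i,j}\frac{(K'_{ij})^2}{g_i+g_j}\le2\langle|\partial_l\omega|^2\rangle,\qquad\sum_{i,j}\frac{(K''_{ij})^2}{g_j}\le\langle\xi^2\rangle,\qquad\sum_{i,j}\frac{K_{ij}^2}{g_j}\le\langle\zeta^2\rangle.\tag{10}
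$$

*Conclusion.* Let $R=R(t)=e^t\,d\log d/(1-e^{-2t})$, so that $R\ge2$. Use the first formula for $K$ on the pairs with $r_{ij}\le R$, and the second on the remaining pairs. Since $(\log r)/(r-1)$ is decreasing, (9) and (10) give
$$
\sum_{i,j}w_{ij}K_{ij}^2\le2e^{-2t}(1+\eta)(2+\log R)\langle|\partial_l\omega|^2\rangle+e^{-2t}(1+\eta^{-1})\langle\xi^2\rangle+\frac{4\log R}{R}\langle\zeta^2\rangle .
$$
Sum over $l$ and integrate with respect to $\mu(dx)$. The three brackets become, in order,
$$
\int f^2|\nabla\omega|^2,\qquad\mathcal I(\rho)-e^{2t}\mathcal I(\rho_t),\qquad\frac{m\,d}{1-e^{-2t}} .
$$
For the last one, note that under $\mu(dx)P_t(x,dy)$ the vector $x-e^{-t}y$ is independent of $y$ and is centred Gaussian with covariance $(1-e^{-2t})I$.

Direct integration gives $\int_0^\infty2e^{-2t}(2+\log R)\,dt\le\gamma_d$ and $\int_0^\infty e^{-t}\log R\,dt\le C\log d$. Hence (7) and (8) yield, as $\epsilon\to0$,
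$$
m\log(mM)\le(1+\eta)\gamma_d\int f^2|\nabla\omega|^2+(1+\eta^{-1})\big(\delta_1(f)+m\log m\big)+Cm .
$$
Since $m\log m\le0$, the lemma follows. ∎

We now pass from logarithms to powers by cutting along level sets, in the spirit of [BCLS]. Let $u_1,\dots,u_M\in H^1(\mathbb R^d)$ be real, smooth and orthonormal. Assume that they tend to $0$ at infinity and that $u_1>0$. Put
$$
f=\Big(\frac1M\sum_{j\le M}u_j^2\Big)^{1/2},\quad T=\int|\nabla f|^2,\quad\mathcal T=\frac1M\sum_{j\le M}\int|\nabla u_j|^2,\quad Y=\int f^{2+4/d}.\tag{11}
$$

**Proposition 4.** *Consider a sequence of such systems with $d\to\infty$. Assume that $\log M/\log d\to k$ and $T=(1+O(1/d))\,SY$. Then*
$$
\mathcal T\ge\Big(1+\frac{4k-o(1)}d\Big)T .
$$

**Proof.** Let $\omega=(u_1,\dots,u_M)/(\sqrt M f)$. Then $|\omega|=1$, $\int f^2\omega\omega^{\mathsf T}=M^{-1}I$ and $\mathcal T-T=\int f^2|\nabla\omega|^2$.

Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)^2=1$. Put
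$$
y=\frac{\log f^2}{\sqrt d},\quad\chi_i=\chi(y-i),\quad f_i=\chi_if,\quad z_i=\frac{2(y-i)}{\sqrt d},\quad\frac1{\tau_i}=2\pi e\cdot e^{2i/\sqrt d}.
$$
Each $f_i$ is smooth and compactly supported. We have $\tau_i^{-1}=2\pi e\,f^{4/d}e^{-z_i}$, and $|z_i|\le2/\sqrt d$ on the support of $f_i$. Hence
$$
\sum_i\tau_i^{-1}\int f_i^2=(2\pi e+o(1))\,Y .
$$
Substituting in the definition of $\delta_\tau$ gives
$$
\frac{\delta_{\tau_i}(f_i)}{\tau_i}=2\int|\nabla f_i|^2-2\pi e\int f^{2+4/d}\chi_i^2e^{-z_i}\Big(\log\chi_i^2+\frac d2(1+z_i)\Big).
$$

To sum this over $i$, we use three estimates:

* $\sum_i|\nabla f_i|^2=|\nabla f|^2+f^2\sum_i|\nabla\chi_i|^2\le(1+C/d)|\nabla f|^2$;
* $e^{-z_i}(1+z_i)\ge1-z_i^2\ge1-4/d$ on the support of $f_i$, for $d\ge4$;
* $\sum_i\chi_i^2|\log\chi_i^2|\le C$.

By the hypothesis and (3), they give
$$
\sum_i\frac{\delta_{\tau_i}(f_i)}{\tau_i}\le2\Big(1+\frac Cd\Big)T-\pi e\,d\,Y+CY\le C'Y .
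$$

Apply Lemma 3 to $(f_i,\omega,\tau_i)$, divide by $\tau_i$ and sum over $i$. For fixed $\eta>0$,
$$
(2\pi e-o(1))\,Y\log M\le(1+\eta)\gamma_d\,(\mathcal T-T)+C_\eta Y .
$$
Since $\gamma_d\sim\log d$ and $2\pi eY\sim4T/d$, and since $\eta$ is arbitrary, the claim follows. ∎

## 5. Counting bound states near a Sobolev potential

**Lemma 5.** *Fix an integer $k\ge1$ and $0<\alpha<2k+2$. Along a sequence $d\to\infty$, let $0\le V\in L^{d/2}(\mathbb R^d)$ and let $B$ be a Sobolev potential such that*
$$
S^{-d/2}\int\big(V^{d/2}-e^\alpha B^{d/2}\big)_+\to0 .
$$
*Then $-\Delta-V$ has at most $D_k$ negative eigenvalues for large $d$.*

**Proof.** We first move to the sphere. Stereographic projection identifies $d\sigma=S^{-d/2}B^{d/2}dx$ with the uniform probability measure on $\mathbb S^d$. Normalise the function $g$ in (C) by $Bg^2dx=d\sigma$. For $\varphi=gv$,
$$
\int|\nabla\varphi|^2dx=Q(v):=\int v^2d\sigma+\mathcal E(v),\qquad\mathcal E(v)=\frac4{d(d-2)}\int|\nabla_{\mathbb S^d}v|^2d\sigma .
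$$
In the rest of the proof, norms and integrals refer to $\sigma$. The Sobolev inequality reads $\|v\|_{2^*}^2\le Q(v)$.

Let $\Pi$ be the projection onto the orthogonal complement of the polynomials of degree at most $k$. The next eigenvalue of $-\Delta_{\mathbb S^d}$ is $(k+1)(k+d)$, so
$$
d\cdot\mathcal E(h)\ge4(k+1)\|\Pi h\|_2^2\qquad(h\in H^1(\mathbb S^d)).\tag{12}
$$

Put $w=\max(V/B,1)$, so that $\int(w^{d/2}-e^\alpha)_+\to0$. Suppose that the conclusion fails along a subsequence. Then there are real functions $v=\Pi v$ with
$$
1=Q(v)\le\int wv^2 .
$$

Fix $\alpha<\alpha'<2k+2$ and $r\ge2$. Below, $o(1)$ refers to $d\to\infty$ at fixed $r$, and $C$ does not depend on $r$. Let
$$
A=A_r=\{w^{d/2}>e^{\alpha'}\}\cup\{|v|>r^2\}.
$$
By the hypothesis and Chebyshev's inequality, $\int_Aw^{d/2}\le Cr^{-4}+o(1)$. Define $\tilde w=r^{2/d}w$ on $A$ and $\tilde w=1$ elsewhere. Then
$$
\|\tilde w\|_{d/2}\le1+\frac{Cr^{-3}+o(1)}d .
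$$

Let $v_r=\max(-r,\min(v,r))$ and $h=\max(|v|,r)$. Then $\mathcal E(v)=\mathcal E(v_r)+\mathcal E(h)$ and $Q(h)\le1+r^2$. The Hölder and Sobolev inequalities give $\int\tilde wh^2\le\|\tilde w\|_{d/2}\,Q(h)$. Since $h\ge|v|$ and $r^{2/d}\ge1+\frac2d\log r$, it follows that
$$
\int_A(w-1)v^2+\frac{2\log r}d\int_Awv^2\le\int(\tilde w-1)h^2\le\mathcal E(h)+\frac{C/r+o(1)}d .
$$
On the other hand,
$$
\mathcal E(v_r)+\mathcal E(h)\le\int(w-1)v^2\le\int_A(w-1)v^2+e^{2\alpha'/d}-1 .
$$
Adding these two estimates gives
$$
d\cdot\mathcal E(v_r)+2\log r\int_{A_r}wv^2\le2\alpha'+C/r+o(1).\tag{13}
$$

In particular, $\int_{A_r}wv^2\le C/\log r+o(1)$. Therefore
$$
1\le\int wv^2\le e^{2\alpha'/d}\|v\|_2^2+C/\log r+o(1).
$$
As $r$ is arbitrary, $\|v\|_2\to1$. For $r\ge4$ we also have
$$
\|v-v_r\|_2^2\le\int_{A_{\sqrt r}}wv^2\le C/\log r+o(1).
$$
Thus $\|\Pi v_r\|_2\ge1-C(\log r)^{-1/2}-o(1)$. Insert this in (12) and (13), let $d\to\infty$, and then let $r\to\infty$. We obtain $4(k+1)\le2\alpha'$, a contradiction. ∎

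## 6. Proof of Theorem 2

Fix $0<\kappa<2$ and $k\ge1$. Take any sequence with $d\to\infty$, $N\ge D_k$ and $N/D_k\to1$, and let $V$ be any optimiser for $L=L^{(N)}_{\kappa,d}$. We show that $V$ has at most $D_k$ negative eigenvalues for large $d$. The existence of $\varepsilon$ and $d_0$ then follows by contradiction.

All constants below depend only on $\kappa$ and $k$. Put
$$
\theta=\frac d{2s},\qquad p=\frac s{s-1},\qquad\Lambda=\Big(\frac\kappa s\Big)^\kappa\theta^{d/2}S^{-d/2}\sim\Big(\frac{2\kappa}{ed}\Big)^\kappa S^{-d/2}.
$$

### Step 1. A trial potential

As in [GGM], we use a multiple of a Sobolev potential. Let $d'=d+2k$ and
$$
W=d'(d'-2+2\kappa)(1+|x|^2)^{-2}.
$$
Let $P$ be a homogeneous harmonic polynomial of degree $k$ on $\mathbb R^d$. The function $\varphi=P(x)(1+|x|^2)^{1-d'/2}$ solves $-\Delta\varphi=d'(d'-2)(1+|x|^2)^{-2}\varphi$. Evaluating Beta integrals gives
$$
\frac{\langle\varphi,(-\Delta-W)\varphi\rangle}{\|\varphi\|_2^2}=-\frac{\kappa d'(d'-4)}{2(d'-1)}\sim-\frac{\kappa d}2,\qquad\int W^s\sim e^{2k+\kappa}\Big(\frac d2\Big)^{2\kappa}S^{d/2}.
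$$
These polynomials form a space of dimension $(1-o(1))D_k$. Hence
$$
L\ge L^{(D_k)}_{\kappa,d}\ge(1-o(1))\,e^{-2k}D_k\Lambda.\tag{14}
$$
The same computation with $k=0$ gives $L^{(1)}_{\kappa,d}\ge(1-o(1))\Lambda$.

### Step 2. The matching upper bound

Rescale $V$ so that $\Lambda\int V^s=e^{2k}$. By (14),
$$
\sum_{j\le N}E_j^\kappa\ge(1-o(1))N.\tag{15}
$$

For $M\le n$, define $f,T,\mathcal T,Y$ by (11), using the first $M$ eigenfunctions of $H$. Put $E=\frac1M\sum_{j\le M}E_j$ and $X=S\|f\|_{2^*}^2$. Then $\|f\|_2=1$ and $X\le T\le\mathcal T$. The arithmetic–geometric mean inequality and two applications of Hölder's inequality give
$$
\Big(\frac{\mathcal T}\theta\Big)^\theta\Big(\frac E{1-\theta}\Big)^{1-\theta}\le\mathcal T+E=\int Vf^2\le\|V\|_s\|f\|_{2p}^2\le\|V\|_s\Big(\frac XS\Big)^\theta.\tag{16}
$$
The ratio of the last term to the first, raised to the power $s$, is
$$
\mathcal R=e^{2k}E^{-\kappa}(X/\mathcal T)^{d/2}\ge1.\tag{17}
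$$

For $M=1$ this gives $E_1^\kappa\le e^{2k}=\Lambda\int V^s$. That bound does not use the optimality of $V$. So $L^{(1)}_{\kappa,d}\le\Lambda$, and by Step 1, $L^{(1)}_{\kappa,d}\sim\Lambda$.

From now on let $M=\lfloor N/\log d\rfloor$. By (15), $(1-o(1))N\le Me^{2k}+NE_M^\kappa$. Hence $M\le n$ and $E\ge E_M\ge1-o(1)$. By (17), both $\mathcal R$ and $(\mathcal T/X)^{d/2}$ are bounded. It follows that $T=(1+O(1/d))X$, and that each inequality in (16) is an equality up to a factor $1+O(1/d)$.

To apply Proposition 4, we must compare $X$ with $SY$. For $0\le\vartheta\le1$ put
$$
\phi(\vartheta)=\vartheta\log\|f\|_{2^*}-\log\|f\|_q,\qquad\frac1q=\frac12-\frac\vartheta d .
$$
This function is concave and vanishes at $0$ and $1$. Near-equality in the last step of (16) says that $\phi(\theta)=O(1/d)$. The value $\theta_1=d/(d+2)$ corresponds to $q=2+4/d$. By concavity,
$$
0\le\phi(\theta_1)\le\max\Big(\frac{\theta_1}\theta,\frac{1-\theta_1}{1-\theta}\Big)\phi(\theta)=O(1/d).
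$$
This means that $SY=(1+O(1/d))X$.

Since $\log M/\log d\to k$, Proposition 4 applies. Combined with (17), it gives
$$
1\le\mathcal R\le(1+o(1))\,E^{-\kappa}(X/T)^{d/2}.
$$
As $E\ge1-o(1)$ and $X\le T$, we conclude that
$$
E\to1,\qquad\mathcal R\to1,\qquad T-X=o(X/d).\tag{18}
$$

In particular, $E_j\le1+o(1)$ for all $j\ge M$. Together with (15), this gives $\sum_{j\le N}E_j^\kappa\sim N$, and therefore
$$
L\sim e^{-2k}N\Lambda\asymp Nd^{-\kappa}S^{-d/2}.\tag{19}
$$
This proves the asymptotic formula in Theorem 2. Call an index $j\le N$ *good* if $\frac12\le E_j\le2$. The same estimates show that all but $o(N)$ indices are good.

### Step 3. The shape of $V$ where it is large

Write $[h]=h/\int h$, and write $a\approx b$ if $\|a-b\|_1\to0$. For probability densities $a,b$ and $0<\lambda\le\frac12$, the pointwise bound $a^{1-\lambda}b^\lambda\le(1-2\lambda)a+2\lambda\sqrt{ab}$ gives
$$
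\int a^{1-\lambda}b^\lambda\le1-\lambda\|\sqrt a-\sqrt b\|_2^2.\tag{20}
$$

Since $\mathcal R\to1$, both Hölder inequalities in (16) are equalities up to a factor $1+o(1/d)$. With $\lambda=\kappa/(s-1)$, this reads
$$
\int[f^{2p}]^{1-1/s}[V^s]^{1/s}=1-o(1/d),\qquad\int[f^{2^*}]^{1-\lambda}(f^2)^\lambda=1-o(1/d).
$$
By (20), $[V^s]\approx[f^{2p}]$ and $[f^{2^*}]\approx f^2$. The second integrand is a constant multiple of $f^{2p}$ and is at most $(1-\lambda)[f^{2^*}]+\lambda f^2$. So $[f^{2p}]\approx f^2$ as well.

By (C) and (18), there is a Sobolev optimiser $g$ with $\|f-g\|_{2^*}=o(\|f\|_{2^*})$. Let $B$ be its Sobolev potential. Since $[|g|^{2^*}]=S^{-d/2}B^{d/2}$, we have
$$
[V^s]\approx f^2\approx[f^{2^*}]\approx S^{-d/2}B^{d/2}.\tag{21}
$$

Next put $z=\theta E/((1-\theta)\mathcal T)$. The first inequality in (16) and $\mathcal R\to1$ give
$$
\Big(1+\frac\kappa s(z-1)\Big)^sz^{-\kappa}\to1 .
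$$
As a function of $z$, the left side decreases on $(0,1)$ and increases on $(1,\infty)$. It converges pointwise to $e^{\kappa(z-1)}z^{-\kappa}$, which exceeds $1$ for $z\ne1$. Hence $z\to1$, and so $\|V\|_s(X/S)^\theta\sim\mathcal T+E\sim s/\kappa$.

Now use the identity
$$
V=\|V\|_s\Big(\frac XS\Big)^\theta\Big(\frac{[V^s]}{f^2}\Big)^{1/s}\Big(\frac{[f^{2^*}]}{f^2}\Big)^{(d-2)/(2s)} .
$$
By (21), it shows that $\kappa V/s\to1$ in probability with respect to $[V^s]\,dx$. Our normalisation of $V$ gives
$$
S^{-d/2}V^{d/2}=e^{2k}\theta^{-d/2}\Big(\frac s{\kappa V}\Big)^\kappa[V^s],\qquad\theta^{-d/2}\to e^\kappa .
$$
For fixed $\eta>0$, the factor $s/(\kappa V)$ is bounded on $\{V\ge\eta d\}$. Therefore
$$
S^{-d/2}\int_{\{V\ge\eta d\}}\big|V^{d/2}-e^{2k+\kappa}B^{d/2}\big|\to0.\tag{22}
$$

### Step 4. The region where $V$ is small

We claim that
$$
\lim_{\eta\to0}\ \limsup_{d\to\infty}\ S^{-d/2}\int_{\{V<\eta d\}}V^{d/2}=0.\tag{23}
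$$
This step uses that $V$ is an exact optimiser.

**Case $0<\kappa<1$.** By (2),
$$
L\int\big(V^s-(V-t)_+^s\big)\le\sum_{j\le n}\big(E_j^\kappa-(E_j-t)_+^\kappa\big)\le\sum_{j\le n}\min(E_j^\kappa,\,tE_j^{\kappa-1}).
$$
Integrate against $t^{-\kappa-1}dt$ over $(0,4\eta)$. On the right, every term contributes at most $C$, and every good term at most $C\eta^{1-\kappa}$.

On the left, consider a point where $V<\eta d$. The interval $[V/s,2V/s]$ lies in $(0,4\eta)$, and on it $(V-t)_+^s\le V^s/e$. Hence
$$
cLs^\kappa\int_{\{V<\eta d\}}V^{d/2}\le CN\eta^{1-\kappa}+o(N).
$$
By (19), this proves (23).

**Case $1\le\kappa<2$.** Put $\Omega=S^{-d/2}\int V^{d/2}$, which is finite by (A). We first show that, for $d\ge5$ and $j\le n$,
$$
E_j\int|u_j|^{2-4/d}\le Z:=S\Big(\Omega^{2/d}-1+\frac4{(d-2)^2}\Big).\tag{24}
$$
Test the eigenvalue equation with $u_j\max(|u_j|,\epsilon)^{-4/d}$, and put $h=u_j\max(|u_j|,\epsilon)^{-2/d}$. This gives
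$$
\Big(1-\frac4{(d-2)^2}\Big)\|\nabla h\|_2^2+E_j\|h\|_2^2\le\int Vh^2\le S\,\Omega^{2/d}\|h\|_{2^*}^2 .
$$
By the Sobolev inequality, $E_j\|h\|_2^2\le Z\|h\|_{2^*}^2$; in particular $Z>0$. Since $|h|^{2^*}\le u_j^2$, we have $\|h\|_{2^*}\le1$. Letting $\epsilon\to0$ proves (24).

Now put
$$
\beta=\frac d{2(s-1)}\le1,\qquad b=(\kappa-1)\beta\in[0,\kappa-1],\qquad a=\frac\kappa{sL},\qquad q_j=E_j|u_j|^{-4/d}.
$$
Products of $u_j^2$ with powers of $q_j$ are taken to be $0$ where $u_j=0$. By (19) and (3), $a\asymp S^{s-1}/N$. Since $1-\beta=O(1/d)$ and $\log N=O(\log d)$, we also have $a^\beta\asymp S^{d/2}/N$. Raising (1) to the power $\beta$ gives
$$
S^{-d/2}V^{d/2}\le\frac CN\sum_{j\le n}\big(E_j^{\kappa-1}u_j^2\big)^\beta=\frac CN\sum_{j\le n}u_j^2q_j^b.\tag{25}
$$

By (24), $\int u_j^2q_j\le Z$, and so $\int u_j^2q_j^b\le1+Z$. Thus $\Omega\le C(1+Z)$. On the other hand, $\Omega^{2/d}\le1+\frac4d\Omega^{1/2}$ gives $Z\le C(1+\Omega^{1/2})$. Hence $\Omega$ and $Z$ are bounded uniformly in $d$. In particular, the indices that are not good contribute $o(1)$ to the integral of the right side of (25).

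Let $j$ be good. On $\{V<\eta d\}$, equation (1) gives $aE_j^{\kappa-1}u_j^2\le(\eta d)^{s-1}$, so $|u_j|^{2/(s-1)}\le C\eta$. Since $4/d\ge2/(s-1)$, we get $q_j\ge(C\eta)^{-1}$ there when $\eta$ is small. It follows that $q_j^b\le(C\eta)^{2-\kappa}q_j$. Now (25) yields
$$
S^{-d/2}\int_{\{V<\eta d\}}V^{d/2}\le C\eta^{2-\kappa}+o(1),
$$
which proves (23).

### Step 5. Conclusion

By (22) and (23), the hypothesis of Lemma 5 holds with $\alpha=2k+\kappa$. Since $\kappa<2$, we have $\alpha<2k+2$. So $-\Delta-V$ has at most $D_k$ negative eigenvalues for large $d$.

Using $V$ as a trial potential for $L^{(D_k)}_{\kappa,d}$ gives $L^{(N)}_{\kappa,d}\le L^{(D_k)}_{\kappa,d}$. The reverse inequality holds by monotonicity. ∎
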